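\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\title{Polynomial-Time Bayes for Structured Linear Models\\ with Arbitrary Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sparse posterior distributions are known to be computable only under strong conditions on the design. This paper removes all such conditions for structured linear models generated by a dictionary. For a spike and slab prior that does not depend on the design, we prove that the ordinary Gibbs sampler mixes in polynomial time, uniformly over all normalized designs and all response vectors. The same posterior satisfies the oracle inequalities of the Lasso and the group Lasso up to logarithmic factors. We also prove that a logarithmic loss is necessary. Unless $\mathrm{NP}\subset\mathrm{P/poly}$, no i.i.d.\ prior has a computable posterior that contracts at the minimax rate $s\log p$, even for well conditioned designs and correctly specified data. On these designs the best computable rate for i.i.d.\ priors is exactly of order $s\log^2p$. The prior builds each coefficient from many small Gaussian increments. Integrating out the increments keeps the nonconvex part of the interaction between the selection variables small, however correlated the design is.
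\smallskip

\textbf{Keywords.} Gibbs sampler, Mixing time, Oracle inequality, Sparse linear regression, Aggregation, Computational lower bound, Posterior contraction
\end{abstract}

\section{Introduction}

The statistical behavior of sparse posterior distributions is well understood. Optimal contraction was proved for the sequence model in \cite{cv} and for regression in \cite{csv}. Gao, van der Vaart and Zhou \cite{gvz} obtained it for general structured linear models with no assumption on the design. These posteriors are mixtures over exponentially many models, and \cite[Section 5.3]{gvz} asks for a general theory of their computation.

The available answers require much more than the statistical theory does. The mixing bounds of \cite{ywj,py,zhou} combine eigenvalue conditions with conditions on the signal. The sampler of \cite{mw} is analyzed for random designs with sample size proportional to the dimension. For arbitrary signal strength, \cite{k25} gave a sampler for Gaussian designs with $n\gtrsim s^3\,\mathrm{polylog}(p)$ observations, and \cite{k26} lowered the exponent to $3/2$. A log-concave posterior can be sampled for every design, but the Bayesian Lasso \cite{pc} does not contract at a sparse rate \cite{csv}. It does so when its density is raised to a power of order $p$ \cite{dgp}, and then it is no longer a posterior. In contrast, the Lasso can be computed for every data set, and conditions on the design enter only its error bound. The basic question is whether a posterior distribution can have the same two properties.

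This paper gives a positive answer up to logarithmic factors, and shows that such factors cannot be avoided. We construct an i.i.d.\ prior whose posterior is sampled in polynomial time for every design and every response (Theorem \ref{thm:mix}). This posterior attains the fast rate under the compatibility condition and the slow rate under no condition (Theorem \ref{thm:oracle}). Next, we consider all i.i.d.\ priors and all polynomial-time samplers. On well conditioned designs, the best rate they can attain together is $s\log^2p$ (Theorem \ref{thm:hard}), whereas the Lasso attains $s\log p$.

The mixing proof uses the discrete Bochner method of \cite{bcdp}. Its use for pair interactions of positive type goes back to \cite{kko}, and it has recently been used for Ising models, for example in \cite{wang}. A related spectral criterion was applied to vector balancing in \cite{gsz}. In regression, the first-order interaction between selection variables is a Gram matrix and has the favorable sign. The second-order interaction has the wrong sign, and its size would ordinarily grow with the correlations of the design. Our main observation is that every selected variable contributes Gaussian variance that damps these correlations. We therefore arrange the Bochner identity so that only selected variables appear in it. The error is then bounded independently of the design.

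The paper is organized as follows. Section \ref{sec:model} describes the models and Section \ref{sec:prior} the prior. The main results are in Section \ref{sec:main}, followed by applications in Section \ref{sec:app}. Section \ref{sec:more} determines the computable rate for i.i.d.\ priors. Section \ref{sec:proof} contains the proofs.

We end with notation. Write $[p]=\{1,\dots,p\}$. The symbol $\norm{\cdot}$ denotes the Euclidean or the operator norm, $\norm{\cdot}_{\rm F}$ is the Frobenius norm, and $\preceq$ is the semidefinite order. For a vector with blocks $\beta_1,\dots,\beta_p$, put $\norm{\beta_S}_1=\sum_{j\in S}\norm{\beta_j}$ and $\supp(\beta)=\{j:\beta_j\neq0\}$. We write $T+i$ and $T-i$ for adding and removing an element. The letter $C$ denotes an absolute constant that may change between lines.

\section{Structured linear models}\label{sec:model}

Let $X=(X_1,\dots,X_p)$ be a dictionary of matrices $X_j\in\R^{N\times m}$, normalized by $\norm{X_j}\le1$. We consider
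\begin{equation}\label{eq:model}
Y=X\beta+W=\sum_{j=1}^pX_j\beta_j+W,\qquad\beta_j\in\R^m.
\end{equation}
In the terminology of \cite{gvz}, the structure is $S=\supp(\beta)$ and the parameter is $\beta_S$. Nothing is assumed about the relation between different blocks. Their column spaces may overlap or coincide. Examples are sparse linear regression and aggregation, where $m=1$, and group sparsity and sparse additive regression, where $m>1$.

As in \cite{gvz}, the posterior is formed with the likelihood $N(X\beta,I_N)$. For the statistical results the data are $Y=\theta^*+W$, where $\theta^*\in\R^N$ is arbitrary and
\begin{equation}\label{eq:subG}
\mathbb P(|\langle W,u\rangle|>t)\le2e^{-\rho t^2/2}\quad\text{for all }t>0\text{ and }\norm u\le1.
\end{equation}
The compatibility constant of a nonempty set $S$ is
\[
\kappa(S)=\inf\left\{\frac{\sqrt{|S|}\,\norm{Xv}}{\norm{v_S}_1}:\ v_S\ne0,\ \norm{v_{S^c}}_1\le9\norm{v_S}_1\right\},
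\]
and $\kappa(\varnothing)=1$. Choosing unit blocks with random signs shows that $\kappa(S)\le1$.

\section{The prior distribution}\label{sec:prior}

Fix an integer $K\ge3$, a number $\lambda>0$ and $\chi\in\{0,1\}$. Put
\[
\I=[p]\times[K],\qquad L=2\log(pK),\qquad\eta=L/\lambda^2.
\]
For $T\subset\I$, let $k_j$ be the number of elements of $T$ with first coordinate $j$, and define
\[
\tau_j=\eta k_j,\qquad\Sigma_T=\sum_j\tau_jX_jX_j^\top,\qquad M_T=(I+\Sigma_T)^{-1}.
\]
The prior $\Pi$ has two steps.
\begin{enumerate}
\item Sample $T$ with probability proportional to $e^{-L|T|}\det(I+\Sigma_T)^{\chi/2}$.
\item Given $T$, sample $\beta_j\sim N(0,\tau_jI_m)$ independently.
\end{enumerate}
For a constant $D\ge500$, we use three tunings:
\[
\begin{array}{lll}
\text{(A)}&\chi=0,&\lambda^2=DL(m+L^2);\\
\text{(B)}&\chi=1,&\lambda^2=D(m+L^4);\\
\text{(C)}&\chi=0,\ m=1,&\lambda^2=DL^2.
\end{array}
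\]
The main one is (A). When $\chi=0$, the blocks $\beta_j$ are i.i.d.\ and their law does not depend on $X$. This law is a Gaussian scale mixture like the Bayesian Lasso, with a binomial mixing distribution in place of the exponential one. In particular it has an atom at zero. Tuning (B) uses a correction factor in the spirit of \cite{gvz} and is better for large blocks. Tuning (C) is for well conditioned designs. In all three cases,
\begin{equation}\label{eq:tuning}
L\ge2,\qquad\eta L\le1/D,\qquad m\le\lambda^2/D,\qquad(1-\chi)\eta m\le1/D.
\end{equation}

Integrating out $\beta$ gives the posterior mass function
\begin{equation}\label{eq:post}
\pi(T)\propto e^{-L|T|}\det(M_T)^{(1-\chi)/2}\exp\left(-\tfrac12Y^\top M_TY\right).
\end{equation}
We sample from it with the usual Gibbs sampler \cite{gm}, started at $T=\I$. Each step picks $i\in\I$ uniformly and resamples its membership in $T$. After the last step, $\beta$ is drawn from its Gaussian conditional distribution given $(T,Y)$. Each step requires only standard linear algebra.

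\section{Main results}\label{sec:main}

The first theorem makes no statistical assumption.

\begin{thm}\label{thm:mix}
Use tuning (A) or (B). For every dictionary $X$ and every $Y\in\R^N$, the Gibbs sampler has spectral gap at least $1/(6(pK)^3)$. Its output is within total variation distance $\varepsilon$ of $\Pi(\cdot|Y)$ once the number of steps exceeds
\[
6(pK)^3\left(pKL+\log(1/\varepsilon)\right).
\]
The same holds for tuning (C) if $\frac14I\preceq X^\top X\preceq I$.
\end{thm}

The second theorem describes the statistical behavior of the same posterior. For an oracle $\beta^*$ and a set $S\subset[p]$, define
\[
\epsilon(\beta^*,S)=1+\frac{\lambda^2|S|}{\kappa^2(S)}+\lambda\norm{\beta^*_{S^c}}_1.
\]

\begin{thm}\label{thm:oracle}
Assume \eqref{eq:subG}. Use any of the three tunings, with $D\ge\max(500,800/\rho)$ and $K\ge\lambda$. With probability at least $1-e^{-\rho\lambda^2/256}$, the following hold for all $\beta^*$ with $\max_j\norm{\beta_j^*}\le K/\lambda$, all $S\subset[p]$, all $\delta\in(0,1)$ and all $t\ge0$:
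\begin{gather}
\Pi\left(L\,|\supp(\beta)\setminus S|>C\left(\norm{X\beta^*-\theta^*}^2+\epsilon(\beta^*,S)+t\right)\,\Big|\,Y\right)\le e^{-t},\label{eq:o1}\\
\Pi\left(\norm{X\beta-\theta^*}^2>(1+\delta)\norm{X\beta^*-\theta^*}^2+\frac C\delta\left(\epsilon(\beta^*,S)+t\right)\,\Big|\,Y\right)\le e^{-t},\label{eq:o2}\\
\norm{\E_\Pi(X\beta|Y)-\theta^*}^2\le(1+\delta)\norm{X\beta^*-\theta^*}^2+\frac C\delta\,\epsilon(\beta^*,S).\label{eq:o3}
\end{gather}
\end{thm}

The three statements concern the selected model, the full posterior and the posterior mean. The choice $S=\supp(\beta^*)$ gives the fast rate of the Lasso and the group Lasso with penalty level $\lambda$ \cite{brt,lpvt}. The choice $S=\varnothing$ gives their slow rate, which holds for every design.

\begin{remark}
The oracle inequality of \cite{gvz} has no factor $\kappa^{-2}$. Such a factor is expected for a computable procedure. Unless $\mathrm{NP}\subset\mathrm{P/poly}$, a restricted eigenvalue must enter the prediction bound of every polynomial-time estimator with $s$-sparse output \cite{zwj}.
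\end{remark}

\begin{remark}
The running time is polynomial in $p$ and $K$. Thus the results cover dictionaries of polynomial size and coefficients of polynomial magnitude. They do not cover the clustering and dictionary learning examples of \cite{gvz}. The degree of the polynomial has not been optimized.
\end{remark}

\section{Applications}\label{sec:app}

In this section $a\ge0$ and $\rho$ are fixed, $D=\max(500,800/\rho)$, and $K=\lceil(Np)^{a+2}\rceil$ with $Np$ large. Then $L\asymp\log(Np)$, and every posterior below is sampled in polynomial time for all data. We say that a bound holds under the posterior if the expected posterior probability of its failure is at most $(Np)^{-1}$. The constant $M$ depends only on $a$, $\rho$ and $\delta$. Each corollary is \eqref{eq:o2} with $t=L$.

\subsection{Sparse linear regression}

Let $Y=\mathsf Xb^*+W$, where the columns of $\mathsf X\in\R^{n\times p}$ have norm at most $\sqrt n$. This is \eqref{eq:model} with $N=n$, $X=\mathsf X/\sqrt n$ and $\beta=\sqrt n\,b$.

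\begin{corollary}
Use tuning (A). If $b^*$ has support $S^*$ of size $s\ge1$ and $\norm{b^*}_\infty\le(np)^a$, then under the posterior
\[
\norm{\mathsf Xb-\mathsf Xb^*}^2\le M\,\frac{s\log^3(np)}{\kappa^2(S^*)}.
\]
\end{corollary}

Neither the prior nor the sampler uses $s$ or $\kappa$. There is no lower bound on the nonzero coefficients, and no incoherence or isometry condition.

\subsection{Multiple linear regression with group sparsity}

Let $Y=\mathsf XB^*+W\in\R^{n\times m}$ with $\mathsf X$ as above. This is \eqref{eq:model} with $N=nm$ and $X_j=I_m\otimes\mathsf X_{*j}/\sqrt n$.

\begin{corollary}
Use tuning (B). If $B^*$ has row support $S^*$ of size $s\ge1$ and rows of norm at most $(Np)^a$, then under the posterior
\[
\norm{\mathsf XB-\mathsf XB^*}_{\rm F}^2\le M\,\frac{s\left(m+\log^4(nmp)\right)}{\kappa^2(S^*)}.
\]
\end{corollary}

If $m\ge\log^4(nmp)$ and $\kappa(S^*)$ is bounded below, this is the minimax rate \cite{lpvt} with no logarithmic loss.

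\subsection{Aggregation}

Let $Y_i=f^*(x_i)+W_i$ for $i\in[n]$, and let $f_1,\dots,f_p$ have empirical norms $\norm{f_j}_n\le1$. Write $f_b=\sum_jb_jf_j$. We take $S=\varnothing$.

\begin{corollary}
Use tuning (A). For every $f^*$ and every dictionary, under the posterior
\[
\norm{f_b-f^*}_n^2\le(1+\delta)\min_{\norm{b^*}_1\le1}\norm{f_{b^*}-f^*}_n^2+M\sqrt{\frac{\log^3(np)}n}.
\]
\end{corollary}

For $p\ge n$ this is within a factor $\log p$ of the optimal rate of convex aggregation \cite{tsy}. The dictionary may be highly correlated. For instance, it may consist of the indicators of all cells of all decision trees of a fixed depth. This gives a sum-of-trees prior in the spirit of \cite{bart} whose sampler mixes in polynomial time on every data set.

\section{More results on sparse linear regression}\label{sec:more}

We now ask whether a different i.i.d.\ prior or a different sampler could reach the minimax rate. Let $N=p$, $m=1$, $W\sim N(0,I)$ and $s=\lfloor\sqrt p\rfloor$. Consider the well specified problems $Y=X\beta^*+W$ in the class
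\[
\mathcal P_p=\left\{(X,\beta^*):\ \tfrac14I\preceq X^\top X\preceq I,\ |\supp(\beta^*)|\le s,\ \norm{\beta^*}_\infty\le\log p\right\}.
\]
We call $r_p$ a \emph{computable rate} if there are probability measures $\mu_p$ on $\R$ such that, for all large $p$, the prior $\mu_p^{\otimes p}$ has two properties on all of $\mathcal P_p$.
\begin{enumerate}
\item The posterior satisfies $\E\,\Pi(\norm{X\beta-X\beta^*}^2>r_p|Y)\le1/4$.
\item A randomized polynomial-time algorithm with input $(X,Y)$ samples the posterior law of the set $\{j:\beta_j>1\}$ with expected total variation error at most $1/4$.
\end{enumerate}
The algorithm reads polynomially many digits of its input, and may use advice of polynomial length depending on $p$. The measure $\mu_p$ is arbitrary and may depend on $s$. All spike and slab priors and all continuous shrinkage priors with i.i.d.\ coordinates are therefore included.

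\begin{thm}\label{thm:hard}
The rate $Cs\log^2p$ is computable. If some rate $r_p=o(s\log^2p)$ is computable, then $\mathrm{NP}\subset\mathrm{P/poly}$.
\end{thm}

On $\mathcal P_p$ the Lasso attains $s\log p$ in polynomial time \cite{brt}. So the extra factor $\log p$ is a cost of computing a posterior, and not a cost of estimation. For arbitrary designs, our bounds place the best exponent of $\log p$ between $2$ and $3$. We have not determined it there. The lower bound does not cover priors that depend on the design or have dependent coordinates.

\section{Proofs}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:mix}}

We start with a version of the Bochner criterion \cite{bcdp,kko} that involves only the elements of $T$.

\begin{lemma}\label{lem:bochner}
Let $\pi$ be a positive probability mass function on the subsets of $\I$. For $i\in T$ put $d_i=d_i(T)=\pi(T-i)/\pi(T)$. Suppose that for every $T$ the matrix $H=H(T)$, indexed by $T$, with entries
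\[
H_{ii}=1+\frac1{2d_i},\qquad H_{il}=1-\frac{\pi(T)\pi(T-i-l)}{\pi(T-i)\pi(T-l)}\quad(i\ne l)
\]
is positive semidefinite. Then $\mathrm{Var}_\pi(f)\le2\mathcal E(f)$ for all $f$, where
\[
\mathcal E(f)=\sum_T\sum_{i\in T}\pi(T-i)\left(f(T)-f(T-i)\right)^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal L_i$ be the generator that adds $i$ at rate $1$ and removes it at rate $d_i$. Then $\mathcal L=\sum_i\mathcal L_i$ is irreducible and reversible, with Dirichlet form $\mathcal E$. For $i\in T$ put $x_i(T)=d_i\,(f(T)-f(T-i))$. Summing over pairs $\{T-i,T\}$ gives
\[
\mathcal E(f)=\sum_T\pi(T)\sum_{i\in T}\frac{x_i^2}{d_i},\qquad
\sum_i\E_\pi(\mathcal L_if)^2=\sum_T\pi(T)\sum_{i\in T}\Big(1+\frac1{d_i}\Big)x_i^2.
\]
For distinct $i,l\in T$, the four sets $T$, $T-i$, $T-l$ and $T-i-l$ together contribute
\[
\pi(T-i-l)\left(f(T)-f(T-i)-f(T-l)+f(T-i-l)\right)^2+\pi(T)H_{il}x_ix_l
\]
to $\E_\pi(\mathcal L_if\,\mathcal L_lf)$, as one sees by expanding. Dropping the squares, we get
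\[
\E_\pi(\mathcal Lf)^2-\tfrac12\mathcal E(f)\ge\sum_T\pi(T)\,x^\top Hx\ge0.
\]
Applied to eigenfunctions, this shows that every nonzero eigenvalue of $-\mathcal L$ is at least $1/2$.
\end{proof}

We fix $T$ and verify the condition of the lemma for \eqref{eq:post}.

\paragraph{Bounding the correlations.}
For $i\in T$ with first coordinate $j$, let $B_i=\sqrt\eta X_j$. Let $B=(B_i)_{i\in T}$, so that $\Sigma_T=BB^\top$. The block matrix $P=B^\top M_TB$ satisfies $0\preceq P\prec I$ and $P_{ii}\preceq\eta I$. Define
\[
F_i=(I-P_{ii})^{-1/2},\qquad R_{il}=F_iP_{il}F_l,\qquad z_i=F_iB_i^\top M_TY,\qquad\zeta_i=\norm{z_i}^2.
\]
Then $0\preceq R\preceq(1-\eta)^{-1}I$ and $\norm{R_{il}}\le\eta/(1-\eta)\le2\eta$. Since $R^2\preceq\norm RR$,
\begin{equation}\label{eq:screen}
\sum_{l\in T}R_{il}R_{li}\preceq2\eta I.
\end{equation}
This inequality takes the place of a design assumption.

Choose unit vectors $\hat z_i$ with $z_i=\sqrt{\zeta_i}\,\hat z_i$, and put $a_{il}=\norm{R_{li}\hat z_i}^2$. By \eqref{eq:screen}, the row sums of $(a_{il})$ are at most $2\eta$, and those of the symmetric matrix $(\norm{R_{il}}_{\rm F}^2)$ are at most $2\eta m$. Also $a_{il}\le\norm{R_{il}}_{\rm F}^2$. The norm of a nonnegative matrix is at most the geometric mean of its largest row sum and largest column sum. Hence
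\begin{equation}\label{eq:norms}
\norm{(a_{il})}\le2\eta\sqrt m,\qquad\norm{(\min(a_{il},a_{li}))}\le2\eta,\qquad\big\|(\norm{R_{il}}_{\rm F}^2)\big\|\le2\eta m.
\end{equation}

\paragraph{Computing $H$.}
For $U\subset T$ and $g=B_U^\top M_TY$, the Woodbury and determinant identities give
\[
\frac{\pi(T\setminus U)}{\pi(T)}=e^{L|U|}\det(I-P_{UU})^{-(1-\chi)/2}\exp\left(-\tfrac12g^\top(I-P_{UU})^{-1}g\right).
\]
Taking $U=\{i\}$ and using \eqref{eq:tuning}, we obtain
\begin{equation}\label{eq:d}
d_i\le2e^{L-\zeta_i/2}.
\end{equation}
For $U=\{i,l\}$, let $\mathcal R=\left(\begin{smallmatrix}0&R_{il}\\R_{li}&0\end{smallmatrix}\right)$. We have $\norm{\mathcal R}\le1/2$ and $(I-\mathcal R)^{-1}=I+\mathcal R+\mathcal R(I-\mathcal R)^{-1}\mathcal R$. It follows that
\[
H_{il}=1-\exp(-\phi_{il}-u_{il}+v_{il}),\qquad\phi_{il}=z_i^\top R_{il}z_l,
\]
where $0\le u_{il}\le\zeta_ia_{il}+\zeta_la_{li}$ and
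\[
0\le v_{il}=-\tfrac{1-\chi}2\log\det(I-R_{il}R_{li})\le(1-\chi)\norm{R_{il}}_{\rm F}^2\le1.
\]
Define $\phi_{ii}$ by the same formula. Then $\phi\succeq0$ and $|\phi_{il}|\le\eta(\zeta_i+\zeta_l)$. We decompose
\[
H=\diag(\Omega_i)+\Psi+\Delta,
\]
where $\Psi_{il}=1-e^{-\phi_{il}}$ for all $i,l$, $\Delta_{il}=e^{-\phi_{il}}(1-e^{v_{il}-u_{il}})$ for $i\ne l$, and $\Delta_{ii}=0$.

\paragraph{Lower bounding the diagonal.}
By \eqref{eq:d},
\begin{equation}\label{eq:Omega}
\Omega_i=e^{-\phi_{ii}}+\frac1{2d_i}\ge e^{-2\eta\zeta_i}+\tfrac14e^{\zeta_i/2-L}.
\end{equation}
Put $h_i=(1+\zeta_i/L)e^{\eta\zeta_i}$ and $y=\zeta_i/L$. If $y\le2$, then $h_i^2\le9e^{0.04}$ and $\Omega_i\ge e^{-0.04}$. If $y>2$, then $1+y\le3e^{(y-2)/3}$ gives $h_i^2\le10e^{y-2}$, and $L\ge2$ gives $\Omega_i\ge e^{y-2}/4$. In both cases
\begin{equation}\label{eq:h}
h_i^2\le40\,\Omega_i.
\end{equation}
This is the step that gives uniformity in $Y$.

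\paragraph{Lower bounding $\Psi+\Delta$.}
We have $|1-e^{v-u}|\le u+2v$ for $u\ge0$ and $v\in[0,1]$, and $|1-e^{-x}-x|\le x^2e^{|x|}/2$. Therefore
\begin{align*}
|\Delta_{il}|&\le h_ih_l\left(La_{il}+La_{li}+2(1-\chi)\norm{R_{il}}_{\rm F}^2\right),\\
|\Psi_{il}-\phi_{il}|&\le\tfrac12L^2h_ih_l\min(a_{il},a_{li}).
\end{align*}
By \eqref{eq:norms}, \eqref{eq:h} and $\phi\succeq0$, every vector $x$ satisfies
\begin{align}
x^\top\Delta x&\ge-160\,\eta\left(L\sqrt m+(1-\chi)m\right)\sum_i\Omega_ix_i^2,\label{eq:Delta}\\
x^\top\Psi x&\ge-40\,\eta L^2\sum_i\Omega_ix_i^2.\nonumber
\end{align}
Under (A) or (B), $\eta(L^2+4L\sqrt m+4(1-\chi)m)\le5/D\le1/40$. Hence $H\succeq0$.

\paragraph{Tuning (C).}
Here the coefficient in \eqref{eq:Delta} is at most $240/D\le1/2$ in absolute value. It suffices to show $x^\top\Psi x\ge-\frac12\sum_i\Omega_ix_i^2$. The matrix
\[
X^\top M_TX=\left((X^\top X)^{-1}+\diag(\tau_j)\right)^{-1}
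\]
lies between $\frac14\diag(1+\tau_j)^{-1}$ and $\diag(1+\tau_j)^{-1}$. Its correlation matrix $Q$ therefore has spectrum in $[1/4,4]$, and $\sum_{j'}Q_{jj'}^2\le4$.

Elements of $T$ with the same first coordinate have the same $z_i$. So if $i,l$ have first coordinates $j,j'$, we can write $\phi_{il}=\alpha_j\alpha_{j'}Q_{jj'}$, where $\alpha_j^2\le2\eta\zeta_i$. Let $\xi_j$ be the sum of the $x_i$ with first coordinate $j$. The same Taylor bound gives
\[
x^\top\Psi x\ge\sum_j\xi_j^2\left(\tfrac14\alpha_j^2-2\alpha_j^4e^{\alpha_j^2}\right).
\]
The $j$th term is nonnegative if $\alpha_j^2\le1/10$. Otherwise $\zeta_i\ge1/(20\eta)\ge25L$. By Cauchy--Schwarz, the term is then at least $-2Ke^{4\eta\zeta_i}$ times the sum of the corresponding $x_i^2$. Since $K\le e^{L/2}$, \eqref{eq:Omega} gives $2Ke^{4\eta\zeta_i}\le\frac18e^{\zeta_i/2-L}\le\Omega_i/2$. Thus $H\succeq0$ again.

\paragraph{The mixing time.}
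The Dirichlet form of the Gibbs sampler gives the pair $\{T-i,T\}$ the weight $\pi(T-i)/(pK(1+d_i))$. By \eqref{eq:d}, $1+d_i\le3e^L=3(pK)^2$. The spectral gap now follows from Lemma \ref{lem:bochner}. Inequality \eqref{eq:d} also gives $1/\pi(\I)\le(1+2e^L)^{pK}\le e^{2pKL}$. The transition operator is an average of orthogonal projections, so its spectrum is nonnegative. The total variation distance after $t$ steps is therefore at most $\pi(\I)^{-1/2}\exp(-t/(6(pK)^3))$. Drawing $\beta$ given $T$ does not increase this distance. \qed

\subsection{Proof of Theorem \ref{thm:oracle}}

Using a $1/2$-net of the unit sphere of $\R^m$, together with \eqref{eq:subG} and \eqref{eq:tuning}, the event $\max_j\norm{X_j^\top W}\le\lambda/4$ fails with probability at most $2p5^me^{-\rho\lambda^2/128}\le e^{-\rho\lambda^2/256}$. We work on this event. Fix $\beta^*$ and $S$ with $\kappa(S)>0$. Write $s=|S|$, $b=\norm{X\beta^*-\theta^*}$ and $\epsilon=\epsilon(\beta^*,S)$.

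\paragraph{Removing small coefficients.}
We may assume that each $\beta_j^*$ with $j\notin S$ is zero or has norm at least one. To see this, use Maurey's argument. Independently replace each block off $S$ of norm in $(0,1)$ by $\beta_j^*/\norm{\beta_j^*}$ with probability $\norm{\beta_j^*}$, and by zero otherwise. In expectation this preserves $\norm{\beta^*_{S^c}}_1$ and increases $b^2$ by at most $\norm{\beta^*_{S^c}}_1$. The bound \eqref{eq:mgf} below is linear in these two quantities, and its left side does not involve $\beta^*$. So it extends to all $\beta^*$ by averaging.

\paragraph{Comparing two models.}
Let $w(k)=\binom Kke^{-Lk}$. The posterior of the counts $k=(k_j)$ is
\[
\pi(k)\propto\prod_jw(k_j)\,\det(I+\Sigma_k)^{-(1-\chi)/2}e^{-V(k)},\qquad
V(k)=\min_\beta\Big\{\frac12\norm{Y-X\beta}^2+\sum_j\frac{\norm{\beta_j}^2}{2\tau_j}\Big\}.
\]
Here $\beta_j=0$ when $\tau_j=0$, and $0/0=0$. The minimizer $\bar\beta=\bar\beta(k)$ is the conditional posterior mean. The link between $V$ and the Lasso is the standard variational formula for the $\ell_1$ norm \cite{bach}.

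Put $k_j^*=\lceil\norm{\beta_j^*}/(2\lambda\eta)\rceil\le K$. Given $k$, define $k_j'=\max(k_j,k_j^*)$ on $S$ and $k_j'=k_j^*$ off $S$, with variances $\tau_j'=\eta k_j'$. We have $w(l+1)/w(l)\ge e^{-3L/2}$ for $l<K$. The function $\log\det(I+\Sigma)$ is increasing in each $\tau_j$, with derivative at most $m\le\lambda^2$. Hence
\begin{equation}\label{eq:cmp}
\log\frac{\pi(k)}{\pi(k')}\le\sum_{j\notin S}\log w(k_j)+2\lambda^2\sum_{j\in S}(\tau_j'-\tau_j)+2\lambda^2\sum_{j\notin S}\tau_j'+V(k')-V(k).
\end{equation}

Let $v=\bar\beta-\beta^*$ and $t_j=\beta_j^*/\tau_j'$, so that $\norm{t_j}\le2\lambda$. For $j\in S$, the inequality $\norm{\bar\beta_j}^2/(2\tau_j)\ge\langle t_j,\bar\beta_j\rangle-\tau_j\norm{t_j}^2/2$ gives
\begin{align*}
\frac{\norm{\beta_j^*}^2}{2\tau_j'}-\frac{\norm{\bar\beta_j}^2}{2\tau_j}+2\lambda^2(\tau_j'-\tau_j)
&\le2\lambda\norm{v_j}+(\tau_j'-\tau_j)\left(2\lambda^2-\tfrac12\norm{t_j}^2\right)\\
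&\le2\lambda\norm{v_j}+4L.
\end{align*}
Indeed, if $\tau_j'>\tau_j$ then $k_j'=k_j^*$, and the product is at most $2\lambda(2\lambda\tau_j'-\norm{\beta_j^*})\le4\lambda^2\eta=4L$. For $j\notin S$, the same calculation with $\tau_j$ and $\bar\beta_j$ replaced by zero applies. Since $L\le\lambda$ and nonzero blocks have norm at least one, it gives the first of the bounds
\[
\frac{\norm{\beta_j^*}^2}{2\tau_j'}+2\lambda^2\tau_j'\le6\lambda\norm{\beta_j^*},\qquad
\frac{\norm{\bar\beta_j}^2}{2\tau_j}\ge\frac\lambda2\norm{\bar\beta_j}-\frac{Lk_j}8.
\]
The second is the inequality of arithmetic and geometric means.

Let $r=r(k)=\norm{X\bar\beta-\theta^*}$. Bound $V(k')$ by the value of its objective at $\beta^*$, and use $\langle W,Xv\rangle\le\lambda\norm v_1/4$ and $\pi(k')\le1$. Then \eqref{eq:cmp} yields
\begin{align*}
\log\pi(k)\le{}&\sum_{j\notin S}\Big(\log w(k_j)+\frac{Lk_j}8\Big)+\frac{b^2-r^2}2\\
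&+\frac\lambda4\left(9\norm{v_S}_1-\norm{v_{S^c}}_1\right)+7\lambda\norm{\beta_{S^c}^*}_1+4Ls.
\end{align*}
Let $\gamma=\delta/5$. By the definition of $\kappa(S)$,
\[
\frac\lambda4\left(9\norm{v_S}_1-\norm{v_{S^c}}_1\right)\le3\sqrt\epsilon\,(r+b)\le\frac\gamma2(r^2+b^2)+\frac{9\epsilon}\gamma.
\]

\paragraph{Summing over models.}
Given $k$, the posterior of $X\beta$ is $N(X\bar\beta,\Gamma_k)$, where $\Gamma_k=\Sigma_k(I+\Sigma_k)^{-1}$. Use $\Gamma_k\preceq I$ on the span of the blocks in $S$, and $\Gamma_k\preceq\Sigma_k$ on its orthogonal complement. This gives $\tr\Gamma_k\le sm+\frac L2\sum_{j\notin S}k_j$. Moreover,
\[
\sum_k\prod_{j\notin S}w(k_j)e^{Lk_j/2}\le(K+1)^s(1+e^{-L/2})^{pK}\le e(K+1)^s.
\]
Combining these bounds, we obtain
\begin{equation}\label{eq:mgf}
\log\sum_k\pi(k)\exp\Big(\frac{1-\gamma}2(r^2+\tr\Gamma_k)+\frac L8\sum_{j\notin S}k_j\Big)\le\frac{1+\gamma}2b^2+\frac{C\epsilon}\gamma.
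\end{equation}
Markov's inequality with $\gamma=1/10$ proves \eqref{eq:o1}.

Since $\Gamma_k\preceq I$, a Gaussian integral gives
\[
\E_\Pi\left(e^{\gamma\norm{X\beta-\theta^*}^2/2}\,\big|\,k,Y\right)\le\exp\Big(\frac{\gamma\,(r^2+\tr\Gamma_k)}{2(1-\gamma)}\Big).
\]
Average over $k$, and apply \eqref{eq:mgf} and Jensen's inequality with the power $\gamma/(1-\gamma)^2\le1$. Then
\[
\frac2\gamma\log\E_\Pi\left(e^{\gamma\norm{X\beta-\theta^*}^2/2}\,\big|\,Y\right)\le\frac{1+\gamma}{(1-\gamma)^2}\,b^2+\frac{C\epsilon}\gamma\le(1+\delta)b^2+\frac{C\epsilon}\delta.
\]
Markov's inequality gives \eqref{eq:o2}, and Jensen's inequality gives \eqref{eq:o3}. \qed

\subsection{Proof of Theorem \ref{thm:hard}}

For the upper bound, use tuning (C) with $K=p$ and $D=800$. On $\mathcal P_p$ we have $\kappa(S)\ge1/2$, so Theorems \ref{thm:mix} and \ref{thm:oracle} give the two properties. The matrices $I+\Sigma_T$ have polynomially bounded condition numbers, so polynomial precision suffices.

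For the lower bound, we use the following result of \cite{afwz}. There is a constant $d$ such that it is NP-hard to approximate the independence number within a factor $10$ in graphs of maximum degree $d$. Deriving hardness of sampling from such a result is a known strategy \cite{lv}. The work here is to extract a model of independent sets from an arbitrary prior and from noisy data.

Suppose $r_p=o(s\log^2p)$ is computable. Put $\omega=\max(2,2\sqrt{r_p/s})=o(\log p)$ and $\varepsilon=p^{-1/10}$. All limits are as $p\to\infty$.

\paragraph{What contraction forces on the prior.}
Take $X=I/2$ and $Z=X^\top Y$, so that $Z_j\sim N(\beta_j^*/4,1/4)$. The posterior of $\beta_j$ is $\nu_{Z_j}$, where $\nu_z(dx)\propto e^{zx-x^2/8}\mu_p(dx)$. Under the joint law of the data and a posterior draw, $\norm{\beta-\beta^*}^2\le s\omega^2$ with probability at least $3/4$.

First let $\beta^*=0$. The number of $j$ with $|\beta_j|>\varepsilon$ is binomial, with median at most $s\omega^2/\varepsilon^2$. Hence $\E\,\nu_{Z_1}(|x|>\varepsilon)\le p^{-3/10+o(1)}$. So for some $z_0\in[-1,1]$, the measure $\nu=\nu_{z_0}$ satisfies
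\begin{equation}\label{eq:spike}
\nu(|x|>\varepsilon)\le p^{-1/4}.
\end{equation}
Next let $\beta^*$ have $s$ entries equal to $5\omega$. By symmetry, each of the corresponding $\beta_j$ lies in $[\omega,9\omega]$ with probability at least $\frac34\cdot\frac{15}{16}$. So $\nu_{z_1}([\omega,9\omega])\ge1/2$ for some $z_1$ with $|z_1-5\omega/4|\le1$. Since $0\le z_1-z_0\le3\omega$, a change of measure and \eqref{eq:spike} give $\nu([\omega,9\omega])\ge\frac14e^{-27\omega^2}\ge e^{-28\omega^2}$.

Define the convex increasing function
\[
\Lambda(t)=\log\int_{x>\varepsilon}e^{tx-x^2/4}\,\nu(dx).
\]
The two bounds on $\nu$ give $\Lambda(t)\le t^2-\frac14\log p$ and $\Lambda(50\omega)>0$. Thus $\Lambda$ has a zero $t_0$, and
\[
\tfrac12\sqrt{\log p}\le t_0\le50\omega,\qquad g:=\frac{\log p}{24t_0}\to\infty.
\]

\paragraph{Choosing the signal strength.}
Fix an integer $B>2$ with $\mathbb P(|N(0,1)|>B/2-1)\le1/(200(d+1)^2)$, and put $a_k=\Lambda(t_0+kB)$. By convexity, $a_1\ge6Bg\to\infty$. Let $k\ge1$ be the first index with $a_{k+1}\le4a_k$, and set $a=a_k$. Since $a_l\le(t_0+lB)^2$ for all $l$, such an index exists and $k=O(\log\log p)=o(t_0)$. On the interval $\mathcal J=[t_0+kB,\,t_0+(k+1)B]$ we have
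\begin{equation}\label{eq:window}
a\le\Lambda(t)\le4a,\qquad\Lambda(t-u)\le4^{2-u/B}a\quad\text{for all }u\ge0.
\end{equation}
The second bound holds because $a_{k-l}\le4^{-l}a$ for all $l\ge-1$, by the minimality of $k$.

\paragraph{The reduction.}
Consider a graph with $\ell$ vertices, maximum degree $d$ and independence number $\alpha\ge\ell/(d+1)$. Let $p=\ell^{30}$, and let $A$ be the adjacency matrix padded with zeros to size $p$. Put
\[
J=\frac1{64d},\qquad G=\frac34I+JA,\qquad X=G^{1/2}.
\]
Choose an integer $z$ such that $z-z_0$ is within $1$ of the midpoint of $\mathcal J$. This integer depends only on $p$ and serves as advice. Let $\beta^*=zG^{-1}\mathbf 1_{[\ell]}$. It is supported on $[\ell]$, and $\norm{\beta^*}_\infty\le2|z|=O(\omega)$. So $(X,\beta^*)\in\mathcal P_p$.

Generate $Y$ from this model, and put $Z=X^\top Y$ and $t_i=Z_i-z_0$. The posterior of the first $\ell$ coordinates is proportional to
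\begin{equation}\label{eq:hardcore}
\exp\Big(-J\sum_{\text{edges }\{i,l\}}\beta_i\beta_l\Big)\prod_{i\le\ell}e^{t_i\beta_i-\beta_i^2/4}\,\nu(d\beta_i).
\end{equation}
Call a vertex good if $|Z_i-z|\le B/2-1$, and bad otherwise. Good vertices have $t_i\in\mathcal J$. Since $Z_i\sim N(z,3/4)$, the following holds with probability at least $0.99-o(1)$: there are at most $\ell/(2(d+1)^2)$ bad vertices, and $t_i\in[t_0/2,2t_0]$ for all $i\le\ell$. Fix such data. The bad vertices and their neighbors number at most $\alpha/2$. So there is an independent set $I_0$ of at least $\alpha/2$ good vertices without bad neighbors.

\paragraph{The posterior has a gap.}
Given the other coordinates, $\beta_i$ has law proportional to $e^{h_ix-x^2/4}\nu(dx)$, where $h_i=t_i-J\sum_{l\sim i}\beta_l$. The normalizing constant is at least $\frac12e^{-|h_i|\varepsilon}$. On $\{|x|>\max(8|h_i|,\varepsilon)\}$ the exponent is at most $-|h_i|\varepsilon$, so this set has conditional probability at most $2p^{-1/4}$. By a union bound, with posterior probability $1-o(1)$,
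\[
\max_{i\le\ell}|\beta_i|\le16t_0+\tfrac18\max_{i\le\ell}|\beta_i|.
\]
In that case $|\beta_i|\le20t_0$ and $h_i\in[0,3t_0]$ for all $i\le\ell$. When $h_i\in[0,3t_0]$, the set $\{|x|>\varepsilon,\ x<g\}$ has conditional probability $O(p^{-1/4}e^{3t_0g})=O(p^{-1/8})$. A second union bound shows that the posterior gives probability $1-o(1)$ to
\[
\mathcal C=\left([-\varepsilon,\varepsilon]\cup[g,20t_0]\right)^\ell.
\]

\paragraph{Extracting an independent set.}
Let $U$ be the set of good vertices with $\beta_i>1$, and let $I(U)$ be a maximal independent subset of $U$, chosen greedily. Condition on $\mathcal C$ and on the bad coordinates. Let $\mathcal Z(U)$ be the integral, over the good coordinates that produce $U$, of the factors of \eqref{eq:hardcore} that involve a good vertex. Coordinates in $[-\varepsilon,\varepsilon]$ contribute a total factor $1+o(1)$, because $\ell\varepsilon t_0\to0$ and $\ell p^{-1/4}\to0$.

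For a good vertex, restricting the integral defining $e^{\Lambda(t_i)}$ to $[g,20t_0]$ removes at most $p^{-1/8}+p^{-1/4}\le1$. Hence
\[
\mathcal Z(I_0)\ge(1-o(1))(e^a-1)^{\alpha/2}.
\]
For an arbitrary $U$, each $i\in U\setminus I(U)$ has a neighbor in $I(U)$, and that edge contributes at most $e^{-Jg\beta_i}$. Every other edge between coordinates in $[g,20t_0]$ contributes at most one. Since $Jg\to\infty$, \eqref{eq:window} gives
\[
\mathcal Z(U)\le(1+o(1))\,e^{4a|I(U)|}\prod_{i\in U\setminus I(U)}e^{\Lambda(t_i-Jg)}\le\exp\left(4a|I(U)|+o(a\ell)\right).
\]
There are at most $2^\ell$ sets $U$, and $a\to\infty$. So the conditional probability that $|I(U)|<\alpha/10$ is at most $\exp(-a\alpha/10+o(a\ell))=o(1)$, uniformly in the bad coordinates.

Replacing the posterior draw by the output of the assumed sampler lowers the probability of success by at most $1/4$. We therefore find an independent set of size at least $\alpha/10$ with probability at least $2/3$, in polynomial time with advice. Thus $\mathrm{NP}\subset\mathrm{BPP/poly}=\mathrm{P/poly}$. \qed

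\end{document}
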